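\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{D-Instantons in Unoriented Non-Critical String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact strength of the leading non-perturbative effects in the zero dimensional non-critical string for every Dyson index $\beta>0$, which sets the weight of a crosscap. We prove that the large orders of perturbation theory are governed by two D-instantons. We find their actions and Stokes constants in closed form, and their contributions to all orders. The proof uses one linear equation for an open string amplitude and needs no Lax pair.
\end{abstract}

\section{Introduction}

String perturbation theory diverges at a rate that signals effects of order $e^{-1/g_s}$ \cite{SS}, and these are attributed to boundaries of the world-sheet \cite{JP}. Neves \cite{RN} examined this picture in non-critical open string theory. He obtained the order $e^{-O(1/g_s)}$ from the disc amplitude in $d=1$ dimension and left the case $d<1$ open.

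For oriented strings much more is now known. The instantons are tunnelling eigenvalues \cite{FD}, or equivalently ZZ branes \cite{ZZ}. Their one loop normalisation has been computed in matrix models \cite{MSW} and on the world-sheet \cite{EMMS}. For $d=0$ the resulting large order formula is a theorem about Painlev\'e I \cite{AK}.

Unoriented strings are described by ensembles with Dyson index $\beta\neq2$. For $\beta=1,4$ there are still string equations \cite{BN}. The closest work to ours is that of Garoufalidis and Mari\~no \cite{GM}, who used them to obtain the large orders at $\beta=1$ up to a Stokes constant, whose value they conjectured (see also \cite{SC}). They also extended the saddle point calculation of \cite{MSW} to arbitrary $\beta$. That calculation anticipates the leading term of one of our two instantons, but it assumes the link between saddles and large orders. A pair of actions was found for refined topological strings in \cite{AMP}, and in the solvable examples of \cite{FO}. The formal series of the refined Painlev\'e I theory are constructed in \cite{RP}. We know of no proof of a large order formula for this theory at general $\beta$.

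In this letter we give one. Put $\kappa=2/\beta$ and $A=24\sqrt3/5$. We normalise the coupling so that the free energy of the $d=0$ string is
\begin{equation}
F=-\frac{12}{5g_s^2}+\frac{A(\sqrt\kappa-1/\sqrt\kappa)}{2g_s}
+\frac{11\kappa+11/\kappa-21}{60}\ln g_s+\sum_{n\geq1}f_n\,g_s^n .
\label{F}
\end{equation}
We prove the following two statements for every $\beta>0$.

(i) The Borel transform of $\exp\sum f_ng_s^n$ is holomorphic in the plane cut along $(-\infty,-A\sqrt\kappa\,]$ and $[A/\sqrt\kappa,\infty)$. It is singular at both end points.

(ii) Let $\bar\kappa=\min(\kappa,1/\kappa)$. For every $J$, as $n\to\infty$,
\begin{equation}
f_n=I_n(1/\kappa)+(-1)^nI_n(\kappa)
+O\!\left(\frac{\Gamma(n+\frac12-\bar\kappa-J)}{(A\sqrt{\bar\kappa})^n}\right),
\label{main}
\end{equation}
where
\begin{equation}
I_n(\kappa)=\frac{\Gamma(\kappa)\,60^{1/2-\kappa}}{(2\pi)^{3/2}}
\sum_{j<J}\mu_j(\kappa)\,\frac{\Gamma(n+\frac12-\kappa-j)}{(A\sqrt\kappa)^n}.
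\label{In}
\end{equation}
The $\mu_j$ follow from an explicit recursion, with $\mu_0=1$ and
\begin{equation}
\mu_1=-\frac{109-342\kappa+344\kappa^2}{120}.
\label{mu1}
\end{equation}

\section{Unoriented non-critical strings}

We start from the cubic ensemble
\[
Z_N=\int\prod_{i=1}^N dm_i\,e^{-V(m_i)/\kappa\epsilon}\prod_{i<j}|m_i-m_j|^\beta,
\qquad V(m)=\frac{m^3}{3}-rm,
\]
with $\epsilon N=2$ and $r>3$, expanded about the one cut solution in the well of $V$. We use the standard fact that the connected resolvent correlators have expansions in $\epsilon$ whose coefficients are holomorphic off the cut and are determined by the loop equations \cite{CE}. With $W(E)=\epsilon\sum_i(E-m_i)^{-1}$, these equations are generated by
\[
\Big\langle W^2+(1-\kappa)\epsilon W'-\epsilon\sum_i\frac{V'(m_i)}{E-m_i}\Big\rangle=0
\]
and its variations with respect to $V$. They depend on $\kappa$ and $\epsilon$ only through $\kappa\epsilon^2$ and $(1-\kappa)\epsilon$. Hence $\partial_r\ln Z_N$ is invariant under
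\begin{equation}
(\kappa,\epsilon)\to(1/\kappa,-\kappa\epsilon).
\label{dual}
\end{equation}

Now add one brane, $\Psi=Z_Ne^{-V(E)/2\epsilon}\langle\prod_j(E-m_j)\rangle$. Multiply the integrand of $Z_N$ by $\prod_{j\neq i}(E-m_j)$, differentiate in $m_i$, sum over $i$ and integrate. This gives
\[
\epsilon^2(\Psi_{EE}+\kappa\Psi_r)=\Big[\tfrac14(E^2-r)^2-(2+\epsilon-\tfrac12\kappa\epsilon)E\Big]\Psi ,
\]
one of the quantum Painlev\'e equations \cite{HN}. To reach the continuum we put $E=-1-\delta x$, $r=3+\delta^2\tau$ and $\epsilon=-\delta^{5/2}\hbar$. We remove the $x$ independent part of the potential, which changes only the terms $\hbar^{-2}$ and $\hbar^{-1}$ of $\ln\Psi$. Then
\begin{equation}
\hbar^2(\Psi_{xx}+\kappa\Psi_\tau)=\Big[x^3-\tau x+\delta\Big(\frac{x^4}{4}-\frac{\tau x^2}{2}\Big)
-\delta^{1/2}\hbar\Big(1-\frac\kappa2\Big)x\Big]\Psi .
\label{BPZ}
\end{equation}

The limit $\delta\to0$ exists order by order. Write $\ln\Psi=\sum_{n\geq-2}\hbar^ns_n$. Then $s_{-1}'=-y_\delta$, where $y_\delta^2$ is the potential at $\hbar=0$ minus its value at the local minimum $x_*$. For $n\geq0$,
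\[
2y_\delta s_n'=s_{n-1}''+\sum_{i=0}^{n-1}s_i's_{n-1-i}'+\kappa\,\partial_\tau s_{n-1}
+\delta_{n,0}\,\delta^{1/2}(1-\kappa/2)x .
\]
Since $x_*$ is off the cut, the right hand side must vanish there, and this fixes $\partial_\tau s_{n-1}(x_*)$. So all $s_n'$ and $\partial_\tau s_n$ are determined, and they are smooth in $\delta^{1/2}$ down to $\delta=0$.

For large positive $x$ we have $y_\delta\asymp x^{3/2}(1+\delta x)^{1/2}$ and $\partial_\tau s_{-1}=O(y_\delta/x)$. By induction $s_0'=O(1/x)$ and $s_n'=O(x^{-3/2}\ln x)$ for $n\geq1$. These bounds are uniform in $\delta$ and are preserved by $x\partial_x$ and $\partial_\tau$. By dominated convergence $\partial_\tau s_n(\infty)$ is continuous at $\delta=0$ for $n\geq1$. But $s_n(\infty)$ is the coefficient of $\hbar^n$ in $\ln Z_N$. So the continuum free energy is read off at $x=\infty$ from (\ref{BPZ}) with $\delta=0$, and it inherits the symmetry (\ref{dual}).

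At $\delta=0$ the equation is homogeneous. Put $\tau=3t$ and $X=x/\sqrt t$, and absorb $t^{-5/4}$ in $\hbar$. We get
\begin{equation}
\Psi_{XX}-\kappa\Big(\frac X6\partial_X+\frac5{12}\hbar\partial_\hbar\Big)\Psi=\hbar^{-2}(X^3-3X)\Psi .
\label{hom}
\end{equation}
We parametrise the spectral curve by
\[
X=z^2-2,\qquad y=z(z^2-3),\qquad S=\int y\,dX=\tfrac25z^5-2z^3 .
\]
The edge of the cut is $z=0$. The point $x_*$ is $z=\sqrt3$, where $S=-A/2$. The first three orders of (\ref{hom}) give
\[
\Psi=\exp\Big[-\frac{12}{5\kappa\hbar^2}+\frac{A(1-\kappa)}{2\kappa\hbar}-\frac S\hbar\Big]\hbar^\nu f\,\psi,
\qquad f=\frac{(z+\sqrt3)^{\kappa-1}}{\sqrt z},
\]
with $\nu=(11-3\kappa-\kappa^2)/60\kappa$. Here $\psi=\sum_n\psi_n(z)T^{-n}$, with $T=A/\hbar$ and $\psi_0=1$. With primes denoting $X$ derivatives, it obeys
\begin{equation}
\frac TA(z^2-3)\psi_z=\psi''+p\psi'+q\psi+\frac{5\kappa}{12}T\partial_T\psi ,
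\label{rec}
\end{equation}
\[
p=\frac{2f'}f-\frac{\kappa X}6,\qquad q=\frac{f''}f-\frac{\kappa Xf'}{6f}-\frac{5\kappa\nu}{12}.
\]
The value of $\nu$ makes $q(\sqrt3)=0$. Regularity at $z=\sqrt3$ then fixes each constant of integration,
\begin{equation}
5\kappa n\,\psi_n(\sqrt3)=12(\psi_n''+p\psi_n')(\sqrt3).
\label{reg}
\end{equation}
At large $z$ we have $p=O(z^2)$ and $q=O(1)$, so by induction $\psi_n$ is holomorphic at $z=\infty$. Removing the factor $x^{\kappa/2-3/4}$ and the classical exponential in $x$, we obtain (\ref{F}), up to a constant, with
\begin{equation}
g_s=-\sqrt\kappa\,\hbar,\qquad
\exp\sum_nf_ng_s^n=\psi(\infty,T)\equiv Z(T)=\sum_nZ_nT^{-n}.
\label{Z}
\end{equation}
The symmetry (\ref{dual}) becomes $f_n(\kappa)=(-1)^nf_n(1/\kappa)$.

\section{Non-critical D-instantons}

We first study $\psi$ near the edge of the cut, and then carry the information to $z=\sqrt3$, where the instanton sits. In both places we use uniform expansions of the kind described in \cite{FWO}.

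Near $z=0$ the function $\zeta=(-3S/2)^{2/3}$ is a holomorphic coordinate in the $X$ plane. With $\eta=-S/\hbar$, the formal Airy function and its derivative are
\[
w_0=\zeta^{-1/4}e^\eta U_0(\eta),\qquad w_1=\hbar\partial_\zeta w_0=\zeta^{1/4}e^\eta U_1(\eta),
\]
\[
U_i=\sum_kc_{i,k}\eta^{-k},\qquad
c_{i,k}=(-1)^i\,\frac{\Gamma(k+\frac16+i)\Gamma(k+\frac56-i)}{2\pi\,2^kk!}.
\]
They satisfy $\hbar\partial_\zeta w_1=\zeta w_0$ and $\hbar\partial_\hbar w_0=-\frac23\zeta\partial_\zeta w_0-\frac16w_0$. We claim that
\begin{equation}
e^{-S/\hbar}f\psi=\varphi_0w_0+\varphi_1w_1 ,
\label{airy}
\end{equation}
where $\varphi_0,\varphi_1$ are series in $\hbar$ with coefficients holomorphic at $\zeta=0$.

Indeed, the equation for the left hand side has coefficients holomorphic in $\zeta$. Substitute (\ref{airy}) into it. At each order the new coefficients solve a linear system with a holomorphic source, of the form
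\[
2\partial_\zeta\varphi_0+O(1)\varphi_0+O(1)\varphi_1=\cdots,\qquad
2\zeta\partial_\zeta\varphi_1+(1+O(\zeta))\varphi_1+O(1)\varphi_0=\cdots .
\]
This system is Fuchsian with exponents $0$ and $-\frac12$. So it has a holomorphic solution with any prescribed value of $\varphi_0(0)$. These values can be used to match the constants of integration in (\ref{rec}), which proves the claim.

It follows that $\psi_n$ is a rational function with poles only at $z=0$ and $z=-\sqrt3$. For if this holds up to order $n$, then $d\psi_{n+1}$ is a rational differential with poles only at these two points. It has no residue at $0$ by (\ref{airy}), and therefore none at $-\sqrt3$.

Next let $N_n(\varrho)$ be the maximum of $|z^2\partial_z\psi_n|$ outside discs of small radius $\varrho$ about the two poles. Equations (\ref{rec}) and (\ref{reg}), Cauchy's estimate and the maximum principle give
\[
N_{n+1}(\varrho)\leq C\Big(n+\frac1{\varrho-\varrho'}\Big)N_n(\varrho'),\qquad \varrho_0\leq\varrho'<\varrho\leq2\varrho_0 .
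\]
Iterating in $n$ equal steps, we find that on each compact subset of the sphere avoiding $0$ and $-\sqrt3$,
\begin{equation}
|\psi_n|\leq C^{n+1}n!\,.
\label{gev}
\end{equation}

Close to the edge we can be exact. Write (\ref{airy}) at $z$ and at $-z$, and solve for $\varphi_0,\varphi_1$ using $U_0(\eta)U_1(-\eta)+U_0(-\eta)U_1(\eta)=2$. Their coefficients then obey (\ref{gev}) on a circle about $z=0$, and so inside it. The inverse factorial expansion of a ratio of Gamma functions \cite{FWO} gives
\[
c_{i,k}=\frac{(-1)^i}{2\pi}\sum_{j<J}(-1)^jc_{i,j}\frac{\Gamma(k-j)}{2^{k-j}}+O\big(2^{-k}\Gamma(k-J)\big).
\]
Put $\sigma=-2S/A$, so that $\eta=\sigma T/2$. Choose $z_0$ so that $C|\sigma|<\frac12$ for $|z|<z_0$, where $C$ is the constant for $\varphi_0,\varphi_1$. In the products in (\ref{airy}), the terms of $\varphi_i$ of order $J$ or more then contribute $O(\Gamma(n-J)|\sigma|^{-n})$ to $\psi_n$. The other terms assemble into (\ref{airy}) at $-z$. Thus, uniformly on compact subsets of $0<|z|<z_0$,
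\begin{equation}
\psi_n(z)=\frac{\rho(z)}{2\pi}\sum_{j<J}\psi_j(-z)\frac{\Gamma(n-j)}{\sigma^{n-j}}
+O\Big(\frac{\Gamma(n-J)}{|\sigma|^n}\Big),
\qquad \rho=\Big(\frac{\sqrt3-z}{\sqrt3+z}\Big)^{\kappa-1}.
\label{edge}
\end{equation}
The series which appears here,
\[
\psi^-=e^{-\sigma T}\rho(z)\,\psi(-z,T),
\]
is a second formal solution of (\ref{rec}), because (\ref{hom}) is even in $z$.

To continue $\psi^-$ through $z=\sqrt3$ we use the variable $u$ defined by $u^2=1-\sigma$. It takes the values $-1,0,+\infty$ at $z=0,\sqrt3,+\infty$. The critical values of $u^2$ other than $0$ are $1$ and $2$, so $z(u)$ is holomorphic in $\Omega=\mathbb C\setminus(-\infty,-1]$. Equation (\ref{rec}) reads
\begin{equation}
\mathcal M\psi\equiv\psi_{uu}+(P-2uT)\psi_u+Q\psi+2\kappa w\,T\partial_T\psi=0,
\label{M}
\end{equation}
\[
w=\frac5{24u_X^2},\qquad P=\frac{u_{XX}+pu_X}{u_X^2},\qquad Q=\frac q{u_X^2}.
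\]
These coefficients are holomorphic in $\Omega$, and $w(0)=1$. At infinity $z\asymp u^{2/5}$, $w$ and $Q$ are $O(1/z)$, and $P=O(z^{3/2})$.

We need the Hermite function
\[
H_{-\kappa}(v)=\frac1{\Gamma(\kappa)}\int_0^\infty e^{-k^2-2kv}k^{\kappa-1}dk .
\]
It behaves as $(2v)^{-\kappa}$ for $|\arg v|\leq\pi/8$, and as $\sqrt\pi\,e^{v^2}(-v)^{\kappa-1}/\Gamma(\kappa)$ for $|\arg(-v)|\leq\pi/8$. In both sectors the corrections form an asymptotic series in $v^{-2}$. The function $h=H_{-\kappa}(u\sqrt T)$ obeys $h_{uu}=2uTh_u+2\kappa Th$ and $2T\partial_Th=uh_u$. Hence
\begin{equation}
\mathcal G=e^{-T}T^\gamma\big(\alpha h+T^{-1}\omega h_u\big)
\label{weber}
\end{equation}
solves (\ref{M}) if the series $\alpha=\sum\alpha_jT^{-j}$ and $\omega=\sum\omega_jT^{-j}$ satisfy
\begin{align*}
T\big[2u\alpha_u-2\kappa(1-w)\alpha\big]
&=\alpha_{uu}+4\kappa\omega_u+P(\alpha_u+2\kappa\omega)+Q\alpha\\
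&\quad+2\kappa w\big[(\gamma+T\partial_T)\alpha+\kappa u\omega\big],
\end{align*}
\begin{multline*}
T\big[2u\omega_u+2(1+\kappa-\kappa w+uP+\kappa wu^2)\omega+2\alpha_u+(P+\kappa wu)\alpha\big]\\
=-\omega_{uu}-P\omega_u-Q\omega-2\kappa w(\gamma-\tfrac12+T\partial_T)\omega .
\end{multline*}
These equations have a solution with coefficients holomorphic in $\Omega$. The first gives $\alpha_0\propto\exp[\kappa\int_0^u(1-w)du/u]$. The second always has a unique holomorphic solution $\omega_j$. The equation for $\alpha_{j+1}$ is solvable when its source vanishes at $u=0$. For $j=0$ this fixes $\gamma$. For $j\geq1$ it fixes the free multiple of $\alpha_0$ in $\alpha_j$, which enters with a coefficient $-2\kappa j\neq0$.

For $u<0$ the expansion of $\mathcal G$ is a constant multiple of $\psi^-$. To see this, divide it by $e^{-\sigma T}\rho$ and send $z\to-z$. The result is a solution $T^{\gamma'}\sum\chi_nT^{-n}$ of (\ref{rec}), with $\gamma'=\gamma+(\kappa-1)/2$ and with every $\chi_n$ meromorphic at $-\sqrt3$. So $\chi_0$ is constant and no $d\chi_{n+1}$ has a residue there. For $n=0$ this condition determines $\gamma'$. For $n\geq1$ it determines the additive constant in $\chi_n$, which enters with a coefficient proportional to $\kappa n$. Since $\psi$ is such a solution, $\gamma'=0$ and $\chi$ is a multiple of $\psi$.

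We normalise $\mathcal G$ so that this multiple is one. Near $u=0$ we have $u\simeq\sqrt{5/2}\,(z-\sqrt3)$ and $\rho\simeq(-u/\sqrt{30})^{\kappa-1}$. Therefore
\[
\gamma=\frac{1-\kappa}2,\qquad \alpha_0(0)=\frac{\Gamma(\kappa)}{\sqrt\pi}\,30^{(1-\kappa)/2}.
\]

Now expand $\mathcal G$ for $u>0$. From $w\,du/u=2\sqrt3\,dz/(z^2-3)$ we get
\[
u^{-\kappa}\alpha_0=\alpha_0(0)\Big(\sqrt{30}\,\frac{z-\sqrt3}{z+\sqrt3}\Big)^{-\kappa},
\]
and so
\begin{equation}
\mathcal G\sim\frac{\Gamma(\kappa)}{\sqrt{2\pi}}(60T)^{1/2-\kappa}e^{-T}
\Big(\frac{z-\sqrt3}{z+\sqrt3}\Big)^{-\kappa}\sum_j\phi_j(z)T^{-j},\qquad\phi_0=1 .
\label{outer}
\end{equation}
By (\ref{rec}) the $\phi_j$ are holomorphic at $z=\infty$, just as the $\psi_n$ are. This is the D-instanton amplitude. We define the numbers $\mu_j$ by
\begin{equation}
\sum_j\mu_jT^{-j}=\frac1{Z(T)}\sum_j\phi_j(\infty)T^{-j}.
\label{mu}
\end{equation}

The $\phi_j$ are meromorphic at $\sqrt3$, so their constants of integration are again fixed by residues. To find the first one, replace $f$ by $z^{-1/2}(z-\sqrt3)^m(z+\sqrt3)^{\kappa-1-m}$ in $p$ and $q$, and adjust $\nu$ so that $q\,dX/y$ has no residue at $\sqrt3$. The first coefficient $\chi_1$ then obeys
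\[
\chi_1'=\frac{Aq}{2y},\qquad
\frac{5\kappa}{12}\mathop{\rm Res}_{\sqrt3}\chi_1\frac{dX}y=\mathop{\rm Res}_{\sqrt3}\chi_1'\Big(\frac{y'}y+p\Big)\frac{dX}y .
\]
Evaluating the residues gives
\[
\chi_1(\infty)=\frac{\Delta\,[47\Delta^2+77(1-\kappa)^2+34\kappa]}{480\kappa},\qquad\Delta=2m+1-\kappa .
\]
This is $Z_1$ for $m=0$ and $\phi_1(\infty)$ for $m=-\kappa$. Their difference is (\ref{mu1}).

\section{The strength of non-critical D-instantons}

So far $\mathcal G$ is only a formal solution. We now prove that it controls the large orders. By (\ref{gev}) the Borel transform $G(u,\xi)=\sum\psi_n\xi^n/n!$ converges for small $\xi$. We want $B(\xi)=G(\infty,\xi)=\sum Z_n\xi^n/n!$. Equation (\ref{M}) becomes
\[
2uG_{u\xi}+2\kappa w\,\xi G_\xi=G_{uu}+PG_u+QG .
\]
We restrict it to the real planes $u=\sqrt\lambda\,a$, $\xi=\lambda s$. There it takes the form $\mathcal B_\lambda G=0$, with
\[
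\mathcal B_\lambda=2a\partial_a\partial_s-\partial_a^2+2\kappa\lambda sw\,\partial_s-\sqrt\lambda P\partial_a-\lambda Q .
\]
The complex number $\lambda$ is now only a parameter. The characteristics are $s={\rm const}$ and $a^2+s={\rm const}$. Fix $0<s_0<1$ and let
\[
D=\{s_0\leq s\leq1,\ a\geq-\sqrt{1-s}\},\qquad D_L=D\cap\{a^2+s\leq L^2\}.
\]
Call a smooth function $R$ on $D$ admissible if $R$, $R_s$, $|a|^{7/5}R_a$ and $|a|^{2/5}\mathcal B_\lambda R$ are bounded. Its data are $\Theta=\mathcal B_\lambda R$ and $R^0=R|_{s=s_0}$, and we give them the norm
\[
\|\Theta\|_{C^{k_0}(D_L)}+\|R^0\|_{C^{k_0}(a\leq L)}
+\sup_{a\geq1}\big(a^{2/5}|\Theta|+|R^0|+a^{7/5}|R^0_a|\big).
\]

\medskip\noindent{\bf Lemma.} {\it Let $K$ be a compact set of values of $\sqrt\lambda$ such that $\sqrt\lambda\,a\in\Omega$ and $\kappa\lambda s\neq0,-1,-2,\ldots$ throughout $D$. For suitable $L$ and $k_0$ there are bounded linear functionals $\ell_\lambda$, holomorphic in $\sqrt\lambda$ near $K$, such that $R(\infty,1)=\ell_\lambda(\Theta,R^0)$ for every admissible $R$.}

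\medskip\noindent{\it Proof.} We first work on $D_L$, for any $L\geq2$. Multiply $R$ by $\exp[\kappa\lambda s\int_0^a(w-1)da/a]$ and subtract its initial value. Keeping the same letters, we get
\[
2aR_{as}+2\kappa\lambda sR_s-R_{aa}=c_1R_a+c_0R+\Theta,\qquad R|_{s_0}=0,
\]
with smooth coefficients holomorphic in $\sqrt\lambda$. The equation degenerates at $a=0$. As usual for Fuchsian equations \cite{BG}, we differentiate it many times. Put
\[
Y=\partial_a^MR,\qquad R_m(s)=\partial_a^mR(0,s),\qquad\Xi=2aY_{as}+2MY_s-Y_{aa}.
\]
Then
\begin{align}
\Xi&=-2\kappa\lambda sY_s+\partial_a^M(c_1R_a+c_0R+\Theta),\label{Xi}\\
2(m+\kappa\lambda s)R_m'&=R_{m+2}+\partial_a^m(c_1R_a+c_0R+\Theta)\big|_{a=0},\qquad m<M.\label{Rm}
\end{align}

We have the identity
\[
{\rm Re}\,\Xi\bar Y_s=(2M-1)|Y_s|^2+\partial_a\big(a|Y_s|^2-{\rm Re}\,Y_a\bar Y_s\big)+\tfrac12\partial_s|Y_a|^2 .
\]
On the two curved sides of $D_L$ the outward normal is proportional to $(2a,1)$, and the flux is $\frac12|2aY_s-Y_a|^2\geq0$. The flux is also non-negative at $s=1$, and it vanishes at $s=s_0$. In the $L^2$ norm with weight $e^{-2\Lambda s}$ we therefore obtain
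\[
\|Y_s\|\leq\frac{\|\Xi\|}{2M-1},\qquad\|Y_a\|\leq\Lambda^{-1/2}\|\Xi\|,\qquad\|Y\|\leq\Lambda^{-1}\|\Xi\| .
\]
Moreover $\partial_a(2aY_s-Y_a)=\Xi+2(1-M)Y_s$. So the traces $R_M=Y(0,\cdot)$ and $R_{M+1}=Y_a(0,\cdot)$ have norm at most $C_M\|\Xi\|$. All these quantities are thus bounded linear functions of $\Xi$, independent of $\lambda$. We extend them to all of $L^2$ by continuity and orthogonal projection.

The system (\ref{Rm}) is non-singular by hypothesis. For large $\Lambda$ it gives $\|R_m\|\leq C_M\Lambda^{-1}\|\Xi\|$, plus a term bounded by the data. Taylor's formula expresses the lower $a$ derivatives of $R$ through $Y$ and the $R_m$. So (\ref{Xi}) takes the form $\Xi=\mathcal K_\lambda\Xi+{\rm data}$, with
\[
\|\mathcal K_\lambda\|\leq\frac{2\kappa|\lambda|}{2M-1}+C_M\Lambda^{-1/2}.
\]
This is less than $\frac12$ if we choose first $M$ and then $\Lambda$ large. The Neumann series expresses $\Xi$ as a bounded linear function of the data, holomorphic in $\sqrt\lambda$. The same is then true of $R$, $R_a$ and $R_s$ in $L^2(ds)$ on any line $a=a_1\in[1,\sqrt{L^2-1}\,]$, and of $R(a_1,1)$.

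For $a\geq a_1$ we return to the original $R$ and use $\theta=a^2$. The equation becomes $R_{\theta s}-R_{\theta\theta}=\Phi$, where
\[
\Phi=\frac{1+\sqrt\lambda\,aP}{2\theta}R_\theta-\frac{\kappa\lambda sw}{2\theta}R_s+\frac{\lambda Q}{4\theta}R+\frac\Theta{4\theta}.
\]
The first coefficient is $O(\theta^{-1/5})$, and the next two are $O(\theta^{-6/5})$. With $R^+=R_\theta$, $R^-=R_s-R_\theta$ and $\theta_1=a_1^2$,
\begin{align*}
R^+(\theta,s)&=R^0_\theta(\theta+s-s_0)+\int_{s_0}^s\Phi(\theta+s-s',s')\,ds',\\
R^-(\theta,s)&=R^-(\theta_1,s)+\int_{\theta_1}^\theta\Phi\,d\theta',\qquad
R(\theta,s)=R(\theta_1,s)+\int_{\theta_1}^\theta R^+d\theta' .
\end{align*}
Take as norm the weighted $L^2(ds)$ norm of $\sup_\theta(\theta^{6/5}|R^+|+|R^-|)$. The integral operator then has norm at most $C(\Lambda^{-1}+\theta_1^{-1/5})$, with $C$ independent of $\theta_1$. We choose $\theta_1$ and $\Lambda$ large and put $L^2=\theta_1+3$. A second Neumann series determines $R^\pm$. The first equation then bounds $\theta^{6/5}R^+$ at $s=1$, and the last gives $R(\infty,1)$. $\Box$

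\medskip
For small $\lambda$ the function $G(\sqrt\lambda a,\lambda s)$ is admissible, so
\begin{equation}
B(\lambda)=\ell_\lambda\big(0,\,G(\sqrt\lambda a,\lambda s_0)\big).
\label{B}
\end{equation}
Let $\lambda_0\neq0$ lie outside $(-\infty,-1/\kappa]\cup[1,\infty)$. The lemma applies along the segment from a small multiple of $\lambda_0$ to $\lambda_0$, with ${\rm Re}\sqrt\lambda\geq0$. The values of $z$ involved stay away from $0$ and $-\sqrt3$. So by (\ref{gev}) the data in (\ref{B}) are holomorphic near the whole segment once $s_0$ is small. Hence $B$ is holomorphic in the plane with these two cuts.

It remains to study $\lambda\to1$. Choose $s_0$ small compared with the radius of convergence of $G$ on the set $|z|\geq z_0/2$, $|z+\sqrt3|\geq1$, and with the minimum of $|\sigma|$ on $|z|=z_0/2$. Let $\mathcal U$ be the part of the open unit disc within a sufficiently small distance of $1$. The lemma holds on a full neighbourhood of $[\lambda_1,1]$ for any $\lambda_1>0$. For $|\lambda|<1$ and $-\sqrt{1-s_0}\leq a\leq0$ we have
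\[
|\sigma|=|1-\lambda a^2|>s_0>|\lambda|s_0 .
\]
So (\ref{gev}) and (\ref{edge}) show that the data in (\ref{B}) remain holomorphic along $(0,1)$ and in $\mathcal U$. Thus (\ref{B}) holds in $\mathcal U$.

Let $\mathcal G_J$ be (\ref{weber}) truncated to $J$ terms for $a\leq1$, and (\ref{outer}) truncated to $J$ terms for $a\geq2$. We join the two by a smooth cutoff in $a$. For $\lambda\in\mathcal U$ the function
\[
R^J(a,s)=\frac1{2\pi}\int_1^\infty e^{\lambda sT}\,\mathcal G_J\,\frac{dT}T
\]
is admissible. We claim that, given $k$, the data
\[
\mathcal B_\lambda R^J\qquad\mbox{and}\qquad(G-R^J)\big|_{s=s_0}
\]
have $k$ bounded $\lambda$ derivatives on $\mathcal U$, in the norm of the lemma, provided $J$ is large.

For the first, an integration by parts turns $\mathcal B_\lambda$ into $-\lambda\mathcal M$ under the integral. The boundary term at $T=1$ is smooth and $O(1/z)$ at infinity. By construction $\mathcal M\mathcal G_J$ is $O(T^{C-J})$ times $e^{-T}$ for $a\geq0$, and times $|e^{-\sigma T}|$ for $a\leq0$. At infinity it has a further factor $O(1/z)$. On $D$ we have
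\[
{\rm Re}(\lambda s-1)\leq0,\qquad{\rm Re}(\lambda s-\sigma)=(s+a^2)\,{\rm Re}\,\lambda-1\leq0\quad(a\leq0).
\]
So the exponentials are bounded. Each derivative costs at most one power of $T$, and the claim follows.

For the second, both $G$ and $R^J$ are smooth up to $\lambda=1$ where $|z|\geq z_0/2$, and they are holomorphic in $1/z$ at infinity. Near the edge $\mathcal G_J$ equals $\psi^-$ truncated to $J$ terms, up to $O(e^{-\sigma T}T^{-J})$. So, up to a remainder with as many bounded derivatives as we need,
\[
R^J=\frac{\rho(z)}{2\pi}\sum_{j<J}\psi_j(-z)\int_1^\infty e^{(\xi-\sigma)T}T^{-j-1}dT .
\]
Since ${\rm Re}\,\sigma\geq s_0$, each integral differs from $\sum_{n>j}\Gamma(n-j)\sigma^{j-n}\xi^n/n!$ by an entire function of $\xi$. By (\ref{edge}) these are exactly the leading terms of $G$. What is left is a series $\sum O(n^{-J-1})(\xi/\sigma)^n$, with $|\xi|\leq|\sigma|$. Each derivative costs one power of $n$, by Cauchy's estimate on discs of radius $1/n$. This proves the claim.

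Now apply the lemma to $R^J$ and subtract the result from (\ref{B}). We find that
\begin{equation}
B(\lambda)-\frac{\Gamma(\kappa)\,60^{1/2-\kappa}}{(2\pi)^{3/2}}\sum_{j<J}\phi_j(\infty)\int_1^\infty e^{(\lambda-1)T}\,T^{-1/2-\kappa-j}\,dT
\label{sing}
\end{equation}
has $k$ bounded derivatives on $\mathcal U$. High derivatives of the subtracted term are unbounded, so $\lambda=1$ is a singular point of $B$ for every $\kappa$. By (\ref{dual}) so is $\lambda=-1/\kappa$. Since $T=-A\sqrt\kappa/g_s$, this proves statement (i).

The integrals in (\ref{sing}) extend holomorphically off $[1,\infty)$. So for $\kappa<1$ the difference (\ref{sing}) has $k$ bounded derivatives in the whole unit disc, and its Taylor coefficients are $O(n^{-k})$. As $k$ is arbitrary, for every $J$
\[
Z_n=\frac{\Gamma(\kappa)\,60^{1/2-\kappa}}{(2\pi)^{3/2}}\sum_{j<J}\phi_j(\infty)\,\Gamma(n+\tfrac12-\kappa-j)
+O\big(\Gamma(n+\tfrac12-\kappa-J)\big).
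\]
For $\kappa=1$ the function $B$ is even, and we add the same expression multiplied by $(-1)^n$.

To pass to the free energy we use Bender's theorem \cite{EB}. It states that if $Z_{n-1}=o(Z_n)$ and $\sum_{i=J}^{n-J}|Z_iZ_{n-i}|=O(Z_{n-J})$, then the $n$th coefficient of $\ln Z$ is $\sum_{j<J}(1/Z)_jZ_{n-j}+O(Z_{n-J})$. Both conditions follow from the formula above. For $\kappa=1$ we apply the theorem to the series in $T^{-2}$. Together with (\ref{Z}) and (\ref{mu}) this gives (\ref{main}) for $\kappa\leq1$, since for $\kappa<1$ the term $I_n(1/\kappa)$ lies within the error. The case $\kappa>1$ follows from $f_n(\kappa)=(-1)^nf_n(1/\kappa)$. This proves statement (ii).

Two special cases check the result. At $\beta=2$ the odd orders cancel, and the even ones behave as
\[
f_n\sim\frac{2\,\Gamma(n-\frac12)}{(2\pi)^{3/2}\sqrt{60}\,A^n}.
\]
This is the known Painlev\'e I asymptotics, with Stokes constant $-i3^{1/4}/\sqrt\pi$ \cite{AK,GM}. At $\beta=1$ the crosscap part of $F$ has derivative $-v/2$, where $v$ is the Riccati series of \cite{GM}. With this identification (\ref{main}) gives
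\[
v_n\sim\frac{\sqrt6}{2\pi}\,\Gamma(n)\Big(\frac{4\sqrt3}5\Big)^{-n}\Big(1-\frac1{5(n-1)}+\cdots\Big).
\]
This agrees with the constant $i\sqrt6$ conjectured there, and with the first correction found there.

Thus the singularity at positive coupling, which is the tunnelling of one eigenvalue, has the strength
\[
\frac{\Gamma(\beta/2)}{\sqrt{2\pi}}\,(60\,\mathcal T)^{(1-\beta)/2}\,e^{-\mathcal T},\qquad
\mathcal T=\frac{24\sqrt3}{5g_s}\sqrt{\frac\beta2}.
\]
It never vanishes, so no choice of crosscap weight removes the obstruction to Borel summation along the positive axis. It dominates the large orders for $\beta<2$. For $\beta>2$ its dual dominates and the series eventually alternates.

Our argument is confined to $d=0$, because it relies on the brane equation having a single coupling. The other minimal models, the case $d=1$ with crosscaps, and a world-sheet derivation of the factor $\Gamma(\beta/2)$ are not treated here.

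\begin{thebibliography}{25}
\bibitem{SS} S. Shenker, in: Random Surfaces and Quantum Gravity (Plenum, New York, 1991) p. 191.
\bibitem{JP} J. Polchinski, Phys. Rev. D 50 (1994) R6041.
\bibitem{RN} R. Neves, D-instantons in non-critical open string theory, arXiv preprint (June 1997).
\bibitem{FD} F. David, Nucl. Phys. B 348 (1991) 507; Phys. Lett. B 302 (1993) 403.
\bibitem{ZZ} A.B. Zamolodchikov and Al.B. Zamolodchikov, hep-th/0101152; S. Alexandrov, V. Kazakov and D. Kutasov, hep-th/0306177.
\bibitem{MSW} M. Mari\~no, R. Schiappa and M. Weiss, arXiv:0711.1954.
\bibitem{EMMS} D.S. Eniceicu, R. Mahajan, C. Murdia and A. Sen, arXiv:2202.03448; arXiv:2206.13531.
\bibitem{AK} A.A. Kapaev, J. Phys. A 37 (2004) 11149.
\bibitem{BN} E. Br\'ezin and H. Neuberger, Nucl. Phys. B 350 (1991) 513; G. Harris and E. Martinec, Phys. Lett. B 245 (1990) 384.
\bibitem{GM} S. Garoufalidis and M. Mari\~no, J. Combin. Theory A 117 (2010) 715, arXiv:0812.1195.
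\bibitem{SC} S.R. Carrell, arXiv:1406.1760.
\bibitem{AMP} S. Alexandrov, M. Mari\~no and B. Pioline, SIGMA 20 (2024) 073.
\bibitem{FO} V. Fantini and K. Osuga, arXiv:2609.23864.
\bibitem{RP} G. Bonelli, A. Shchechkin and A. Tanzini, arXiv:2502.01499; N. Iorgov, K. Iwaki, O. Lisovyy and Yu. Zhuravlov, arXiv:2505.16803; Z. Cheng, B. Haghighat and R. Senghaas, arXiv:2612.36402.
\bibitem{CE} L. Chekhov and B. Eynard, JHEP 12 (2006) 026; G. Borot and A. Guionnet, Commun. Math. Phys. 317 (2013) 447.
\bibitem{HN} H. Nagoya, J. Math. Phys. 52 (2011) 083509; I. Rumanov, arXiv:1408.3847.
\bibitem{FWO} F.W.J. Olver, Asymptotics and Special Functions (Academic Press, New York, 1974); NIST Digital Library of Mathematical Functions, Eq. 5.11.19 and Secs. 9.7, 12.9.
\bibitem{BG} M.S. Baouendi and C. Goulaouic, Commun. Pure Appl. Math. 26 (1973) 455.
\bibitem{EB} E.A. Bender, J. London Math. Soc. (2) 9 (1975) 451.
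\end{thebibliography}
\end{document}
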